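\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PH}{\operatorname{PH}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title{Homoclinic relations in the Shub class: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

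\begin{abstract}
Liang, Saghin, Yang and Yang proved that, on a $C^2$ open and $C^r$ dense set of bunched diffeomorphisms of Shub type on $\TT^4$, all saddles of stable index $2$ are homoclinically related. We give a shorter proof, which needs only their global bunching assumption. Openness comes from the strong unstable manifold theorem, applied to the action on tangent planes. Density comes from counting balls. No differentiability of holonomies is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

Shub's diffeomorphisms of $\TT^4$ \cite{Sh} are robustly transitive without being hyperbolic. Their two-dimensional center need not split, so there is no a priori control on the size or the direction of the invariant manifolds of a saddle of index $2$. Liang, Saghin, Yang and Yang \cite{LSYY} showed that these saddles are nevertheless all homoclinically related, for an open and dense set of maps. This note gives a simpler proof of their theorem. We begin with their setting.

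\subsection{Shub class}

A diffeomorphism $f$ of $\TT^4$ is \emph{partially hyperbolic} if $Df$ preserves a continuous splitting $E^s\oplus E^c\oplus E^u$ whose unit vectors satisfy
\[
\|Df_xv^s\|\le\lambda_s(x)<\lambda_c^-(x)\le\|Df_xv^c\|\le\lambda_c^+(x)<\lambda_u(x)\le\|Df_xv^u\|
\]
for some positive continuous functions with $\lambda_s<1<\lambda_u$. Here $E^s$ and $E^u$ always have dimension one. Their integral foliations are $\cF^s$ and $\cF^u$, and we write $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$.

Take hyperbolic automorphisms $A,B$ of $\TT^2$ with unstable eigenvalues $|\lambda_A|>|\lambda_B|>1$. The product $A\times B$ is partially hyperbolic, with the second factor as center. Denote by $\PH^0_{A,B}$ its connected component among partially hyperbolic diffeomorphisms.

\begin{proposition}[Fisher--Potrie--Sambarino \cite{FPS}]\label{p.FPS}
Every $f\in\PH^0_{A,B}$ has a center foliation by $C^1$ tori and is leaf conjugate to $A\times B$. In particular, the center leaves are the fibers of a continuous fiber bundle $\Pi:\TT^4\to\TT^2$ with $\Pi\circ f=A\circ\Pi$.
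\end{proposition}

\begin{definition}
An \emph{Anosov leaf} of $f$ is a center leaf $L$ through a fixed point such that $f|_L$ is Anosov. The \emph{Shub class} $\SH^r$ consists of the $C^r$ maps which belong to some $\PH^0_{A,B}$ and have an Anosov leaf $L$. Consider the bunching conditions
\begin{enumerate}
\item[(a)] $\lambda_c^+/\lambda_c^-<\min\{\lambda_u,\lambda_s^{-1}\}$ on $\TT^4$;
\item[(b)] $(\lambda_c^-)^2$, $(\lambda_c^+)^2$, $\lambda_c^-/(\lambda_c^+)^2$ and $\lambda_c^+/(\lambda_c^-)^2$ lie in $(\lambda_s,\lambda_u)$ on $L$.
\end{enumerate}
Let $\SH^r_a\subset\SH^r$ be defined by (a), and let $\SH^r_b\subset\SH^r_a$ be defined by (a) and (b).
\end{definition}

These classes are $C^1$ open and invariant under $f\mapsto f^{-1}$. The class studied in \cite{LSYY} is $\SH^r_b$.

\subsection{Results}

Two hyperbolic periodic points are \emph{homoclinically related} if the unstable manifold of each has a transverse intersection with the stable manifold of the other. This relation is transitive, by the inclination lemma. The \emph{homoclinic class} of a hyperbolic periodic orbit is the closure of its transverse homoclinic points. Related points have the same class.

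\begin{main}\label{t.main}
Let $2\le r\le\infty$. There is a set $\cU^r\subset\SH^r_a$, open in the $C^2$ topology and dense in the $C^r$ topology, such that for $f\in\cU^r$ the hyperbolic periodic points of stable index $2$ are pairwise homoclinically related.
\end{main}

Intersecting $\cU^r$ with the open set $\SH^r_b$ gives the main theorem of \cite{LSYY}. Their corollary is recovered as well.

\begin{maincor}\label{c.main}
If $f\in\cU^r$, the homoclinic class of every hyperbolic periodic orbit of stable index $2$ is $\TT^4$.
\end{maincor}

In \cite{LSYY} these homoclinic relations are then used to prove uniqueness of equilibrium states, following work under additional assumptions by Newhouse--Young \cite{NY} and Carvalho--P\'erez \cite{CP}. We have nothing to add to that deduction.

The only earlier proof of the theorem known to us is the original one, which works with derivatives of holonomies between center leaves. Their continuity in $f$ is obtained by a graph transform over a H\"older circle bundle; Saghin \cite{Sa} later generalized this step. For density, condition (b) makes the holonomies around homoclinic leaves $C^2$. Their variation under local rotations is computed by the implicit function theorem, and the rotations are assembled into a family to which Sard's theorem applies.

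We keep three ideas from \cite{LSYY}: to ask for transversality to the stable manifolds of $L$, to transport directions along the unstable leaves of a lifted map, and to perturb independently near several homoclinic leaves. Two changes shorten the proof.

First, we lift $f$ to the manifold of \emph{all} tangent $2$-planes, a classical device. The lift is a $C^1$ diffeomorphism, so the usual strong unstable manifold theorem provides the lifted leaves and their continuity. The open condition can then be stated so that it gives the homoclinic relations directly.

Second, we never compute how a holonomy responds to a perturbation. A parameter can be bad only if it moves one fixed compact set onto a point of another, and these two sets have small box dimension. We conclude with a covering argument of the kind used by Sauer, Yorke and Casdagli \cite{SYC}. This needs only two H\"older estimates, with any positive exponent, and we prove both. That is why condition (b) disappears.

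\section{Preliminaries}

Throughout this section $f\in\SH^2_a$, $L$ is an Anosov leaf, $p\in L$ is a fixed point, and $o=\Pi(L)$. All tangent spaces of $\TT^4$ are identified with $\RR^4$.

\subsection{The Anosov leaf}

The map $\Pi$ sends each leaf of $\cF^u$ homeomorphically onto an unstable line of $A$. Indeed, the image lies in such a line because $\Pi f=A\Pi$. Short unstable arcs meet each fiber at most once, so backward iteration gives injectivity. By compactness, the images of unit arcs have length bounded below, which gives surjectivity. The same holds for $\cF^s$. This yields the first property below.

The torus $L$ is both a normally hyperbolic manifold and a hyperbolic set of stable index $2$. The second and third properties are the standard stable manifold and persistence theorems for such objects; see \cite[Theorems 4.1 and 7.1]{HPS} and \cite{Sh2}.

\begin{enumerate}
\item[(L1)] The set $W^s(L)$ of points whose forward orbit tends to $L$ equals $\Pi^{-1}(W^s_A(o))$. It is dense and meets every leaf of $\cF^u$.
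\item[(L2)] The short open strong stable arcs centered on $L$ form a $C^1$ hypersurface $W^s_\loc(L)$ transverse to $E^u$, whose preimages exhaust $W^s(L)$. The set $W^s(L)$ is also the union of the two-dimensional stable manifolds $W^s(z)$, $z\in L$, whose compact parts vary $C^1$ continuously with $z$. Their tangent plane at $y$ is
\[
S(y)=\{v\in\RR^4: Df^n_yv\to0\text{ as }n\to+\infty\}.
\]
\item[(L3)] For $g$ that is $C^1$ close to $f$, the hyperbolic continuation $L_g$ is an Anosov leaf of $g$. The hypersurface $W^s_\loc(L_g)$ varies $C^1$ continuously with $g$, and $S_g(y)$ is continuous in $g$ and $y\in W^s_\loc(L_g)$.
\end{enumerate}

An Anosov diffeomorphism of $\TT^2$ is conjugate to a linear one \cite{Fr,Ma}, so $W^s(p)\cap L$ and $W^u(p)\cap L$ are dense in $L$. With (L1), (L2) and their versions for $f^{-1}$, this gives:

\begin{enumerate}
\item[(L4)] A $C^1$ surface through $y\in W^s(L)$ which is transverse to $S(y)$ meets $W^s(p)$ transversally at points arbitrarily close to $y$. Moreover, $W^u(p)$ is dense in $\TT^4$.
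\end{enumerate}

\subsection{Unstable leaves in the bundle of planes}

We use the strong unstable manifold theorem in the following form; see \cite[\S5]{HPS} and \cite[\S4]{CrP}.

\begin{theorem}\label{t.HPS}
Let $F$ be a $C^1$ diffeomorphism of a compact manifold. Let $\Lambda$ be a compact invariant set with a continuous invariant splitting $E'\oplus E$, where $\dim E=1$ and $\|DF|_E\|>\max\{1,\|DF|_{E'}\|\}$ at each point. For $\xi\in\Lambda$, the points $\eta$ such that
\begin{equation}\label{e.rate}
d(F^{-n}\eta,F^{-n}\xi)\le e^{o(n)}\,\|DF^{-n}|_{E(\xi)}\|\qquad(n\to+\infty)
\end{equation}
form a complete, injectively immersed $C^1$ line $\cW(\xi)$, tangent to $E$ at $\xi$. These lines are permuted by $F$, and any two are equal or disjoint. The arc $\cW_R(\xi)$ of radius $R$ about $\xi$ varies $C^1$ continuously with $\xi$, with $F$ in the $C^1$ topology, and with $\Lambda$ in the Hausdorff topology.
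\end{theorem}

Let $\Gr$ be the four-dimensional manifold of $2$-planes in $\RR^4$, and let $G=\TT^4\times\Gr$, so that $\dim G=8$. Define
\[
\hat f(x,P)=(f(x),Df_xP),\qquad
\Lambda_f=\{(x,P)\in G: E^u(x)\subset P\subset E^{cu}(x)\}.
\]
Then $\hat f$ is a $C^1$ diffeomorphism of $G$, and $\Lambda_f$ is compact and invariant. If $g\to f$ in the $C^2$ topology, then $\hat g\to\hat f$ in the $C^1$ topology and $\Lambda_g\to\Lambda_f$. The next lemma is the only place where bunching is used.

\begin{lemma}\label{l.lift}
Theorem~\ref{t.HPS} applies to $\hat f$ and $\Lambda_f$, with a bundle $E$ that projects isomorphically onto $E^u$. Each \emph{lifted leaf} $\cW(x,P)$ lies in $\Lambda_f$ and projects diffeomorphically onto $\cF^u(x)$.
\end{lemma}

\begin{proof}
Declare $E^s,E^c,E^u$ orthogonal, keeping their norms. At $(x,P)\in\Lambda_f$ we have $TG=E^u\oplus E^{cs}\oplus V$, where $V=T_P\Gr=\Hom(P,\RR^4/P)$ is invariant. The inverse of $Df|_P$ has norm at most $1/\lambda_c^-$, and the map induced by $Df$ on $\RR^4/P$ has norm at most $\lambda_c^+$. Hence
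\[
\|D\hat f|_V\|\le\lambda_c^+/\lambda_c^-<\lambda_u .
\]
So $D\hat f$ acts as an affine contraction on the graphs of continuous bundle maps $E^u\to V$. Let $E$ be the invariant graph. On the invariant bundle $E'=E^{cs}\oplus V$ the derivative is triangular, and its norm is less than $\lambda_u$ once the norm of $V$ is multiplied by a small constant. Declare $E$ orthogonal to $E'$ and isometric to $E^u$. Then
\begin{equation}\label{e.dom}
\|D\hat f|_E\|>\max\{1,\ \|D\hat f|_{E'}\|,\ \|D\hat f|_{TG/E}\|\}\quad\text{on }\Lambda_f .
\end{equation}
We fix a smooth metric on $G$ close enough to this one on $\Lambda_f$ that \eqref{e.dom} still holds.

Near $\Lambda_f$, a plane neither contains $E^s$ nor is contained in $E^{cs}$. By domination, the forward iterates of a small neighborhood of $\Lambda_f$ therefore converge uniformly to $\Lambda_f$. Consequently
\begin{equation}\label{e.attr}
\text{a point of $G$ whose backward orbit tends to $\Lambda_f$ belongs to $\Lambda_f$.}
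\end{equation}
Thus $\cW(x,P)$ lies in $\Lambda_f$ and is everywhere tangent to $E$. It projects into $\cF^u(x)$ by \eqref{e.rate}. The derivative of this projection is bounded away from zero and the leaf is complete, so the projection is a diffeomorphism.
\end{proof}

\subsection{Two H\"older estimates}

The arguments for the next lemma are classical; compare \cite{PSW} for (1) and \cite[\S6.1]{BS} for (2).

\begin{lemma}\label{l.holder}
There are $\alpha\in(0,1)$ and $\delta,C>0$ such that:
\begin{enumerate}
\item $d(\eta,\cW_1(\xi'))\le C\,d(\xi,\xi')^\alpha$ for all $\xi,\xi'\in\Lambda_f$ and $\eta\in\cW_\delta(\xi)$;
\item for every $m\ge0$, the plane field $S$ is $\alpha$-H\"older on $f^{-m}W^s_\loc(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{e.dom} there are $\theta<1$ and a continuous function $\mu>1$ on $\Lambda_f$ with $\|D\hat f|_{TG/E}\|<\mu<\theta\|D\hat f|_E\|$. If $\delta$ is small, then $\hat f^{-1}$ multiplies lengths in $\cW_\delta(\hat f\xi)$ by at most $\theta/\mu(\xi)$, and
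\begin{equation}\label{e.step}
d(\hat f\eta,\cW_1(\hat f\xi'))\le\mu(\xi)\,d(\eta,\cW_1(\xi'))
\quad\text{whenever } d(\eta,\xi),\,d(\xi',\xi)\le\delta .
\end{equation}
To see \eqref{e.step}, expand $\hat f$ to first order at the point of $\cW_1(\xi')$ nearest to $\eta$, and discard the component tangent to the image leaf. The errors are uniform, because the arcs $\cW_1(\cdot)$ form a compact family of embedded $C^1$ arcs tangent to $E$.

Let $K$ bound $\mu$ and the Lipschitz constant of $\hat f^{-1}$, and put $\mu_n=\prod_{k=1}^n\mu(\hat f^{-k}\xi)$. If $d(\xi,\xi')\le\delta(\theta/K^2)^n$, we can apply \eqref{e.step} along $n$ backward iterates:
\[
d(\eta,\cW_1(\xi'))\le\mu_n\,d(\hat f^{-n}\eta,\hat f^{-n}\xi')
\le\mu_n\Big(\frac{\delta\theta^n}{\mu_n}+K^nd(\xi,\xi')\Big)\le2\delta\theta^n .
\]
Taking the largest such $n$ gives (1), for any $\alpha\le\log\theta/\log(\theta/K^2)$.

(2) Over $W^s_\loc(L)$, the derivative uniformly contracts $S$ and uniformly expands $\RR^4/S$. Since $f$ is $C^2$, the map $y\mapsto Df^n_y$ is $K^n$-Lipschitz for some $K>1$. So there are $\theta<1$ and $C$ such that, for $y,y'\in W^s_\loc(L)$, unit vectors $v\in S(y')$ and $n\ge0$,
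\[
d(v,S(y))\le C\theta^n\|Df^n_yv\|\le C\theta^n\big(C+K^nd(y,y')\big).
\]
Taking the largest $n$ with $K^nd(y,y')\le1$ proves the case $m=0$. The Lipschitz map $\hat f^{-m}$ carries this to any $m$ without changing the exponent.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}

\subsection{Definition of $\cU^r$ and plan of the proof}

\begin{definition}
A point $(y,P)\in G$ is \emph{transverse} for $(f,L)$ if $y\in W^s(L)$ and $P\oplus S(y)=\RR^4$. The pair $(f,L)$ is \emph{good} if every lifted leaf contains a transverse point. Let $\cU^r$ be the set of $f\in\SH^r_a$ having an Anosov leaf $L$ such that $(f,L)$ and $(f^{-1},L)$ are both good.
\end{definition}

Note that the set of transverse points is $\hat f$-invariant. Theorem~\ref{t.main} follows from three propositions.

\begin{proposition}\label{p.open}
If $(f,L)$ is good, there is $R>0$ such that, for all $g$ that are $C^2$ close to $f$, every arc of radius $R$ in a lifted leaf of $g$ contains a transverse point for $(g,L_g)$. In particular, $\cU^r$ is $C^2$ open.
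\end{proposition}

\begin{proof}
Suppose that $\cW_R(\xi)$ contains a transverse point $(y,P)$. The projection of the leaf crosses some hypersurface $f^{-m}W^s_\loc(L)$ transversally at $y$. By Theorem~\ref{t.HPS} and (L3), this crossing persists when $f$ and $\xi$ are perturbed, and the two planes at the new crossing are close to $P$ and $S(y)$. Therefore
\begin{equation}\label{e.persist}
\cW_{g,R+1}(\xi')\text{ contains a transverse point for all $(g,\xi')$ near $(f,\xi)$, $\xi'\in\Lambda_g$.}
\end{equation}
If $(f,L)$ is good, this holds at every $\xi\in\Lambda_f$ for some $R$. We conclude by compactness of $\Lambda_f$.
\end{proof}

\begin{proposition}\label{p.dense}
Every $f\in\SH^r_a$ is a $C^r$ limit of elements of $\cU^r$.
\end{proposition}

\begin{proposition}\label{p.related}
If $(f,L)$ and $(f^{-1},L)$ are good, every hyperbolic periodic point of stable index $2$ is homoclinically related to the fixed point $p\in L$.
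\end{proposition}

These two are proved in the next two subsections.

\subsection{Proof of $C^r$ density}

\begin{proof}[Proof of Proposition~\ref{p.dense}]
Let $L$ be an Anosov leaf of $f$. It suffices to find $g$, arbitrarily $C^r$ close to $f$ and equal to $f$ near $L$, such that $(g,L)$ is good. We can then do the same for $g^{-1}$, and by Proposition~\ref{p.open} a small second perturbation does not undo the first.

Take $\alpha$ and $\delta$ from Lemma~\ref{l.holder}, and fix an integer $N>8/\alpha^2$.

\smallskip
\noindent\textbf{Step 1: the family.}
By compactness there is an open unstable segment $I\ni o$ which lies in the projection to $\TT^2$ of $\cW_\delta(\xi)$ for every $\xi\in\Lambda_f$ over $L$. Choose points $a_1,\dots,a_N\in I\setminus\{o\}$ homoclinic to $o$, on distinct orbits of $A$. None of them belongs to the compact set $\{o\}\cup\{A^na_i: n\ne0,\ 1\le i\le N\}$, so we can surround them by disjoint closed discs $D_i$ which miss that set. Take a closed unstable segment $J^u_i\subset I$ and a closed stable segment $J^s_i$, centered at $a_i$ and interior to $D_i$. If they are short enough, then
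\begin{equation}\label{e.avoid}
A^{-n}J_i^u\ \text{ and }\ A^nJ_i^s\ \text{ miss }\ D_1\cup\dots\cup D_N\quad\text{for all }n\ge1 .
\end{equation}
The set $\Sigma_i=\Pi^{-1}(J_i^s)$ is a compact subset of some $f^{-m}W^s_\loc(L)$. Let $\rho_i$ be a smooth function supported in $\Pi^{-1}(D_i)$ and equal to $1$ near $\Sigma_i$.

Let $\cT$ be the space of maps $\TT^4\to\RR^4$ whose components are linear combinations of $1$, $\cos2\pi x_j$ and $\sin2\pi x_j$, $1\le j\le4$. The value and the derivative of an element of $\cT$ at any one point can be prescribed freely. For $t=(t_1,\dots,t_N)$ in a small closed ball about $0$ in $\cT^N$, set
\[
\phi_t(x)=x+\sum_{i=1}^N\rho_i(x)\,t_i(x),\qquad g_t=\phi_t\circ f .
\]
Then $g_t\in\SH^r_a$ equals $f$ near $L$, and $g_t\to f$ in the $C^r$ topology as $t\to0$. We show that $(g_t,L)$ is good for almost every $t$.

Let $\Phi_t=\hat\phi_t\times\dots\times\hat\phi_t$ act on $G^N$. Define the following sets, which do not depend on $t$:
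\begin{gather*}
X_i=\{(y,P)\in G: y\in\Sigma_i,\ P\cap S(y)\ne\{0\}\},\\
X=X_1\times\dots\times X_N,\qquad Y=\bigcup_{\xi\in\Lambda_f}\cW_\delta(\xi)^N .
\end{gather*}

\smallskip
\noindent\textbf{Step 2: if $(g_t,L)$ is not good, then $\Phi_t(Y)$ meets $X$.}
Write $g=g_t$, and let $Z\neq\emptyset$ be the union of the lifted leaves of $g$ without transverse points. This set is invariant, and it is closed by \eqref{e.persist}. By (L1) it contains a point over $W^s_g(L)$. Iterating forward and passing to a limit, we find $\xi\in Z$ over $L$. Since $g=f$ near $L$, the two maps have the same splitting on $L$, so $\xi\in\Lambda_f$.

Let $\gamma_i$ be the arc of the unperturbed leaf $\cW_\delta(\xi)$ lying over $J_i^u$. By \eqref{e.avoid}, for all $n\ge1$,
\[
\hat g^{-n}\circ\hat\phi_t=\hat f^{-n}\ \text{ on }\gamma_i,\qquad
g^n=f^n\ \text{ near }\Sigma_i .
\]
The first identity and \eqref{e.rate} show that $\hat\phi_t(\gamma_i)\subset\cW_g(\xi)\subset Z$. The second shows that $\Sigma_i\subset W^s_g(L)$ and that $S_g=S$ on $\Sigma_i$.

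The projection of $\hat\phi_t(\gamma_i)$ to $\TT^2$ is a path $C^0$ close to $J_i^u$, uniformly in $\xi$. If the parameter ball is small, this path meets $J_i^s$, by the intermediate value theorem. So there is $\eta_i\in\gamma_i$ with $\hat\phi_t(\eta_i)$ over $\Sigma_i$. The latter point is in $Z$, hence not transverse, hence in $X_i$. Thus $(\eta_1,\dots,\eta_N)\in Y$ is mapped into $X$.

\smallskip
\noindent\textbf{Step 3: $\Phi_t(Y)$ misses $X$ for almost every $t$.}
We cover both sets by balls of radius $O(\eps)$. All implied constants are independent of $\eps$.

The set $\Lambda_f\subset G$ has an $\eps^{1/\alpha}$-dense subset of $O(\eps^{-8/\alpha})$ points $\xi'$. By Lemma~\ref{l.holder}(1), $Y$ lies within $O(\eps)$ of the corresponding sets $\cW_1(\xi')^N$, which are products of $N$ arcs of length $2$. So $O(\eps^{-N-8/\alpha})$ balls cover $Y$.

The set $\Sigma_i$ is compact in a $C^1$ hypersurface, so it is covered by $O(\eps^{-3})$ balls $B(y_0,\eps)$ with $y_0\in\Sigma_i$. The set $\Delta=\{P: P\cap S(y_0)\ne\{0\}\}$ is a smooth image of a compact $3$-manifold: choose a line in $S(y_0)$, then a plane containing it. Up to a rotation, $\Delta$ does not depend on $y_0$. By Lemma~\ref{l.holder}(2), the planes of $X_i$ over $B(y_0,\eps)$ lie within $O(\eps^\alpha)$ of $\Delta$. This neighborhood has volume $O(\eps^\alpha)$ in the $4$-manifold $\Gr$, and is covered by $O(\eps^{\alpha-4})$ balls of radius $\eps$. So $O(\eps^{\alpha-7})$ balls cover $X_i$, and $O(\eps^{(\alpha-7)N})$ balls cover $X$.

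Take one ball from each cover, with centers $\eta$ for $Y$ and $\zeta$ for $X$. If the image of the first under $\Phi_t$ meets the second, then
\begin{equation}\label{e.hit}
d(\Phi_t(\eta),\zeta)=O(\eps).
\end{equation}
As $t$ and $\eps$ are small, this forces each $\eta_i=(y_i,P_i)$ to lie over a fixed compact subset of the interior of $\{\rho_i=1\}$. There
\[
\hat\phi_t(\eta_i)=\big(y_i+t_i(y_i),\ (\mathrm{Id}+Dt_i(y_i))P_i\big).
\]
This depends only on $t_i$. It is a submersion in $t_i$, by the choice of $\cT$ and because $\mathrm{GL}(4,\RR)$ acts transitively on $\Gr$. Thus the maps $t\mapsto\Phi_t(\eta)$ form a compact family of submersions to the $8N$-dimensional manifold $G^N$, and the parameters satisfying \eqref{e.hit} have measure $O(\eps^{8N})$, uniformly in $\eta$ and $\zeta$.

Summing over all pairs of balls, the parameters for which $\Phi_t(Y)$ meets $X$ have measure
\[
O\big(\eps^{-N-8/\alpha}\cdot\eps^{(\alpha-7)N}\cdot\eps^{8N}\big)=O\big(\eps^{N\alpha-8/\alpha}\big).
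\]
This tends to $0$ with $\eps$, by the choice of $N$. By Step 2, $(g_t,L)$ is good for almost every $t$, and in particular for arbitrarily small $t$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.related}}

\begin{proof}
Let $x$ be a hyperbolic periodic point of stable index $2$. For $y\in W^u(x)$ put $\tau(y)=(y,T_yW^u(x))$. The unstable plane of $x$ contains $E^u$ and lies in $E^{cu}$, so $\tau(x)\in\Lambda_f$. By \eqref{e.attr}, every $\tau(y)$ is in $\Lambda_f$. We claim that
\begin{equation}\label{e.tangent}
\cW(\tau(y))=\tau(\cF^u(y)).
\end{equation}
Indeed, let $y'\in\cF^u(y)\subset W^u(x)$. For large $n$, the points $f^{-n}y$ and $f^{-n}y'$ lie in $W^u_\loc(f^{-n}x)$. This is one of finitely many $C^2$ discs, on which the tangent plane is a Lipschitz function of the point. Hence
\[
d(\hat f^{-n}\tau(y),\hat f^{-n}\tau(y'))\le C\,d(f^{-n}y,f^{-n}y')\le e^{o(n)}\|Df^{-n}|_{E^u(y)}\| ,
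\]
and $\tau(y')\in\cW(\tau(y))$ by \eqref{e.rate}. The lifted leaf has exactly one point over each $y'$, which proves \eqref{e.tangent}.

Since $(f,L)$ is good, $\cW(\tau(x))$ contains a transverse point. By \eqref{e.tangent}, this says that $W^u(x)$ is transverse to $S(y)$ at some $y\in W^s(L)$. By (L4), $W^u(x)$ has a transverse intersection with $W^s(p)$. Applied to $f^{-1}$, the same argument gives a transverse intersection of $W^s(x)$ with $W^u(p)$.
\end{proof}

By transitivity of the homoclinic relation, Theorem~\ref{t.main} is proved.

\section{Proof of Corollary~\ref{c.main}}

\begin{proof}
By Proposition~\ref{p.related} it is enough to consider the class of $p$. Define $\tau$ as above with $x=p$, let $y\in W^u(p)$, and take $R$ from Proposition~\ref{p.open}. The arcs $\hat f^{-n}\cW_R(\hat f^n\tau(y))$ shrink to $\tau(y)$, and each contains a transverse point. By \eqref{e.tangent} and (L4), transverse homoclinic points of $p$ accumulate on $y$. So the class of $p$ is a closed set containing $W^u(p)$, which is dense.
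\end{proof}

\end{document}
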